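# A Linear Vertex Kernel for Cograph Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Cograph Editing consists of a graph $G$ and an integer $k$. The question is whether at most $k$ edge additions and deletions can make $G$ free of induced paths on four vertices. We give a deterministic kernel with $O(k)$ vertices for this problem. The smallest kernel known so far, due to Crespelle, Pellerin and Thomassé, has $O(k^2\log k)$ vertices, and even a quadratic bound was open. Under the Exponential Time Hypothesis, our bound is optimal up to a constant factor.

The kernel adapts to cotrees the irrelevant vertex method that Jana, Kanesh, Kundu, Lokshtanov and Saurabh developed for Subset-FAST, and in particular their arc swapping argument. We also show that in a Yes instance, all optimal solutions together touch only $O(k)$ vertices, and that a set of this size containing them can be found in polynomial time.

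## 1 Introduction

This paper concerns edge editing towards *cographs*, the graphs with no induced path on four vertices ($P_4$). These are exactly the graphs that can be built from single vertices by disjoint unions and joins. They arise, for example, as error-free orthology relations between genes, so editing to a cograph models the correction of such data [14]. The problem is defined as follows.

> **Cograph Editing** (Parameter: $k$)
>
> **Input:** A graph $G$ and an integer $k$.
>
> **Task:** Decide whether some cograph on $V(G)$ differs from $G$ in at most $k$ vertex pairs.

The problem is NP-complete [18]. It is fixed-parameter tractable by Cai's theorem [4], and Tsur [21] solved it in time $4.329^k n^{O(1)}$. It has no $2^{o(k)}n^{O(1)}$ time algorithm unless the Exponential Time Hypothesis (ETH) fails [1, 11]. The survey [8] covers the wider area.

Editing to cluster graphs, a simple subclass of cographs, has a kernel with $2k$ vertices [5]. The known bounds are much larger when unions and joins may be nested to any depth. For threshold graphs [10] and trivially perfect graphs [12] they are quadratic. For Cograph Editing, Guillemot, Havet, Paul and Perez [13] gave a kernel with $O(k^3)$ vertices. Crespelle, Pellerin and Thomassé [9] improved this to $O(k^2\log k)$. They showed that the logarithm cannot be removed from their main combinatorial lemma, and proposed a quadratic kernel as the next goal. In 2026, Lafond and Sarrazin [17] still listed the removal of the logarithm as open.

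### 1.1 Our Results and Methods

We answer this question with a linear bound.

**Theorem 1.** *Cograph Editing has a kernel with $O(k)$ vertices.*

Apart from rejecting No instances, the kernel only deletes vertices, and it never changes $k$. The constant is large and we have not tried to optimize it.

Our starting point is the kernel of Jana et al. [15] for Subset Feedback Arc Set in Tournaments (Subset-FAST). They classify vertices by their neighborhoods in a set of terminals, and identify *sure* arcs that no small solution uses. Their key observation is that an exceptional vertex interacts with a large class only through its *number* of neighbors there. Its adjacencies can therefore be swapped, which exposes an irrelevant vertex. (A counting observation of this kind also appears in the kernel for split graphs in [3].) We carry out this plan in three steps.

First, since our problem has no terminals, we create them (Section 3). A conflict packing in the spirit of [19, 11] leaves all but $6k$ vertices uncovered, and these become the terminals. We then build a *partial cotree* that is wrong on only $O(k)$ pairs. It plays the role of the $S$-topological ordering of [15]: the terminals are singletons, and the other vertices lie in bags whose interior is left unresolved. We need this relaxation because no constant-factor approximation for Cograph Editing is known [17].

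Second, we compare an optimal solution with the partial cotree (Section 4). An exchange argument, which extends the lemma on $t$-modules in [9], bounds the edits in a part of the tree by the number of wrong pairs that pass through that part. This is too weak on its own, since one wrong pair can pass through many parts. Swapping removes the difficulty. Between two branchings of the same kind, foreign vertices matter only through their number of neighbors, so we can move them out of the way and ignore the pairs that merely pass through. Unlike [15], we swap in the solution and leave the instance unchanged. A marking procedure on heavy paths then gives our second result.

**Theorem 2.** *There is a polynomial-time algorithm that, given $(G,k)$, either correctly reports a No instance or returns a set of $O(k)$ vertices that contains both ends of every pair edited by any optimal solution.*

Third, in a large instance we find a vertex that can be deleted and later put back at no cost, using at most four sure vertices (Section 5).

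Known results imply that Theorem 1 is tight (Section 6).

**Proposition 3.** *Unless ETH fails, Cograph Editing has no kernel with $o(k)$ vertices.*

## 2 Preliminaries

Graphs are finite and simple. The *value* $G(x,y)$ of a pair is $1$ if $xy$ is an edge and $0$ otherwise. A *module* is a set $X$ such that every vertex outside $X$ is complete or anticomplete to $X$. Two vertices are *twins* if they form a module. We write $a\text{-}b\text{-}c\text{-}d$ for an induced $P_4$.

A *solution* for $G$ is a cograph $H$ on $V(G)$. It *edits* the pairs on which it differs from $G$, and it *touches* their ends. Its cost is the number of edited pairs, and $\mathrm{opt}(G)$ is the minimum cost.

We use the following standard facts [7]. Cographs are closed under induced subgraphs, complements, disjoint unions and joins. Replacing a nonempty module of a cograph by another cograph, with the same outside neighborhood, gives a cograph. A cograph on at least two vertices is disconnected or has a disconnected complement.

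We also need the approximation algorithm for uniform metric labeling.

**Proposition 4** (Kleinberg and Tardos [16]). *Let $L$ be a graph, and let $d(x,v)$ be a nonnegative integer for each vertex $x$ and each label $v$ from a finite set. The cost of a labeling $\lambda$ is $\sum_x d(x,\lambda(x))$ plus the number of edges whose ends get different labels. A labeling of cost at most twice the minimum can be found in deterministic polynomial time.*

**Definition 5** (partial cotree). A *partial cotree* of $G$ is a rooted tree $T$ in which each internal node has two children and a label in $\{0,1\}$. The leaves carry disjoint, possibly empty *bags* whose union is $V(G)$. We write $V_t$ for the union of the bags in the subtree rooted at $t$, and say that its vertices lie *under* $t$.

A pair $xy$ is *separated* if its ends lie in different bags. In that case $T(x,y)$ is the label of their lowest common ancestor (lca). A *defect* is a separated pair with $T(x,y)\ne G(x,y)$. A vertex is *clean* if it is alone in its bag and lies in no defect.

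A *cotree* is a partial cotree with singleton bags and no defects. Every cograph has one. Complementing $G$ and flipping all labels preserves defects and clean vertices. We use this symmetry freely.

**Kernelization.** A kernel with $g(k)$ vertices is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance with at most $g(k)$ vertices. A reduction rule is *sound* if its output is equivalent to its input. Cographs can be recognized in polynomial time, so we assume $k\ge1$.

## 3 Computing a Partial Cotree with Few Defects

The goal of this section is the following lemma.

**Lemma 6** (Partial Cotree Lemma). *In polynomial time we can either conclude that $(G,k)$ is a No instance, or find a partial cotree of $G$ with nonempty bags, at most $3200k$ defects, and at most $6k$ vertices that are not clean.*

### 3.1 Terminals and Equivalence Classes

A *conflict* is a set of pairs, spanning at most six vertices, such that no cograph on these vertices agrees with $G$ on all pairs of the set. Greedily compute a maximal family of conflicts in which no two share a pair. Every solution edits a pair of every conflict, so the next rule is sound.

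**Reduction Rule 1** (Many Conflicts Rule). *If the family has more than $k$ members, return a trivial No instance.*

Call the pairs used by the family *doubtful*, and all other pairs *trusted*. A *terminal* is a vertex that lies in no doubtful pair, and $S$ is the set of terminals. There are at most $15k$ doubtful pairs and at most $6k$ non-terminals. If $S=\emptyset$, a single bag proves Lemma 6, so assume $S\neq\emptyset$. The maximality of the family gives the following.

**Observation 7.** *Every set of at most six vertices has a* model*, that is, a cograph on this set that agrees with $G$ on its trusted pairs. In particular, $G[S\cup\{x\}]$ is a cograph for every vertex $x$.*

Partition the non-terminals into *classes* according to their neighborhoods in $S$. The class of $x$ has *type* $i\in\{0,1\}$ if there is a nonempty $J\subseteq S$ such that $G(x,s)=i$ for all $s\in J$ and $J\cup\{x\}$ is a module of $G[S\cup\{x\}]$. This does not depend on the choice of $x$ in the class.

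**Lemma 8.** *Every class has exactly one type, and it can be computed in polynomial time.*

*Proof.* In a cotree of $G[S\cup\{x\}]$, the vertices under the sibling of $x$ form a suitable set $J$. Suppose that $J_0$ and $J_1$ witness types $0$ and $1$. They are disjoint. For $s_0\in J_0$ and $s_1\in J_1$, the two module conditions give $G(s_0,s_1)=G(x,s_1)=1$ and $G(s_0,s_1)=G(s_0,x)=0$, a contradiction. ∎

A *link* is a trusted pair of value $1-i$ inside a class of type $i$. Let $L_Z$ be the graph formed by the links of the class $Z$.

**Lemma 9.** *Let $x,x'$ be at distance at most $3$ in $L_Z$, and let $y\notin Z$. If $xy$ and $x'y$ are trusted, then $G(x,y)=G(x',y)$.*

*Proof.* By symmetry, let $Z$ have type $0$, witnessed by $J$. Suppose that $y$ is adjacent to $x$ and not to $x'$. Then $y$ is a non-terminal of another class.

First assume that some terminal $s$ is adjacent to $y$ and not to $Z$. Take a model of $s$, $y$ and a shortest path of links from $x$ to $x'$. The path has consecutive vertices $z,z'$ such that, in the model, $y$ is adjacent to $z$ and not to $z'$. The model then contains $s\text{-}y\text{-}z\text{-}z'$, a contradiction.

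Otherwise $N(y)\cap S\subsetneq N(x)\cap S$. Take a terminal $s'\in N(x)\setminus N(y)$ and any $s\in J$. Then $s$ is adjacent to $s'$, but to neither $x$ nor $y$. So $y\text{-}x\text{-}s'\text{-}s$ consists of trusted pairs, contrary to Observation 7. ∎

### 3.2 Splitting the Classes into Groups

We next split each class into groups that are nearly modules, while cutting few links. The following lemma is used only in the analysis.

**Lemma 10** (Clustering Lemma). *Let $L$ be a graph that differs from a cograph in $r$ pairs. Then $V(L)$ has a partition with at most $16r$ edges between different parts and with the following property. If $Q$ is a part, $X,X'\subseteq Q$, and all distances in $L$ between $X$ and $X'$ exceed $3$, then*
$$\min(|X|,|X'|)\le \tfrac12\,|Q\setminus(X\cup X')|.$$

*Proof.* Start with singleton clusters and process a cotree of the cograph bottom-up. At a node $t$, call the vertex sets $P_1,P_2$ of its children the *sides*. Let $r_t$ be the number of pairs between the sides on which $L$ differs from the cograph. If $t$ has label $0$, or if $r_t>|P_1||P_2|/4$, do nothing. In this case at most $4r_t$ edges join the sides.

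Otherwise, call a vertex of either side *good* if it is adjacent to more than half of the other side. Call a current cluster inside $P_1$ or $P_2$ *good* if at least three quarters of its vertices are good. If there are at least two good clusters, merge all of them. They are the *constituents* of the new cluster, and their good vertices form its *core*.

A vertex that is not good misses at least half of the other side. So the size of the other side, summed over all such vertices, is at most $4r_t$. Hence at most $16r_t$ edges between the sides have an end in a cluster that is not good. All other edges between the sides lie inside the new cluster. Summing over $t$, at most $16r$ edges join different final clusters.

Any two vertices of a core are at distance at most $3$. If they lie on the same side, they have a common neighbor. If they lie on opposite sides, their neighborhoods span more than $|P_1||P_2|/4\ge r_t$ pairs between the sides, and one of these pairs is an edge.

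Now let $Q$ be a final cluster, and let $X,X'$ be nonempty sets as in the statement. The core of $Q$ avoids one of them, say $X$. Among the clusters formed inside $Q$ during the process, call one *rich* if more than a quarter of it lies in $X$. The singletons of $X$ are rich and $Q$ is not. So $X$ is covered by the clusters that are not rich but have a rich constituent. The maximal such clusters are disjoint. Let $C$ be one of them.

The core of $C$ contains at least three quarters of a rich constituent. It therefore meets $X$, and so it avoids $X'$. The core contains at least three quarters of $C$, and $C$ is not rich. Hence $|C\setminus(X\cup X')|\ge |C|/2\ge 2|C\cap X|$. Summing over $C$ finishes the proof. ∎

For each class $Z$, apply Proposition 4 to $L_Z$, with label set $Z$ and
$$d(x,v)=|(N(x)\triangle N(v))\setminus Z|.$$
Over all classes, let $\alpha$ be the sum of the terms $d(x,\lambda(x))$, and let $\gamma$ be the number of links whose ends get different labels.

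**Reduction Rule 2** (Expensive Labeling Rule). *If $\alpha+\gamma>512k$, return a trivial No instance.*

**Lemma 11.** *Reduction Rule 2 is sound.*

*Proof.* Let $H$ be a solution of cost at most $k$. Depending on the type of $Z$, compare $L_Z$ with $H[Z]$ or with its complement. They differ only on doubtful or edited pairs. Partition $Z$ by Lemma 10.

Consider a part $Q$ and a vertex $y\notin Z$. Suppose that $y$ has $a$ neighbors and $b$ non-neighbors in $Q$, and that $\delta$ of its pairs with $Q$ are doubtful. By Lemma 9, we may take $X$ and $X'$ to be its trusted neighbors and trusted non-neighbors in $Q$. This gives $\min(a,b)\le 3\delta/2$.

Give all of $Q$ one label, chosen uniformly from $Q$. The expected contribution of $y$ to $\sum_{x\in Q}d(x,\lambda(x))$ is $2ab/(a+b)\le3\delta$. So a doubtful pair between two classes costs at most $6$ in total. A doubtful or edited pair inside a class accounts for at most $16$ cut links. Hence there are labelings of total cost at most $16(15k+k)=256k$, and $\alpha+\gamma\le512k$. ∎

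A *group* is either a single terminal or the set of all vertices of a class that received a given label. A pair with ends in different groups is *loose* if it is doubtful or a link, and *firm* otherwise. There are at most $15k+\gamma$ loose pairs. Every pair containing a terminal is firm, and every firm pair inside a class of type $i$ has value $i$.

We choose one *representative* in each group, and write $\rho(x)$ for the representative of the group of $x$. A pair $xy$ with ends in different groups is *spoiled* if $\rho(x)\rho(y)$ is loose or $G(x,y)\ne G(\rho(x),\rho(y))$.

**Lemma 12.** *In polynomial time we can choose the representatives so that at most $1054k$ pairs are spoiled.*

*Proof.* Choose them uniformly and independently. The expected number of pairs $xy$ such that $xy$ or $\rho(x)\rho(y)$ is loose is at most $2(15k+\gamma)$. Any other spoiled pair has its ends in two different classes. It satisfies
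$$G(x,y)\ne G(\rho(x),y)\quad\text{or}\quad G(\rho(x),y)\ne G(\rho(x),\rho(y)).$$
Fix the two groups and sum over $x$ in the first. Since $\rho(x)$ is uniform and independent of $\rho(y)$, the probabilities of the second event have the same sum as those of the event $G(x,y)\ne G(x,\rho(y))$. So the expected number of these pairs is at most $\sum_x \mathbb E[d(x,\rho(x))]$, summed over the non-terminals. By the triangle inequality through the common label, this is at most $2\alpha$.

The total expectation is at most $30k+2(\alpha+\gamma)\le1054k$. Whether a pair is spoiled depends on only two choices, so the method of conditional expectations finds suitable representatives. ∎

### 3.3 Building the Tree

The *weight* $\omega(v)$ of a representative is the size of its group. A pair $uv$ of representatives has weight $\omega(u)\omega(v)$, and the weight of a set is the sum over its members.

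Case 2 of the next proof is a weighted relative of known bounds on feedback arc sets in terms of missing pairs; see [6] and, for bipartite digraphs, [2].

**Lemma 13** (Splitting Lemma). *Let $W$ be a set of at least two representatives that contains a terminal. Suppose that every terminal outside $W$ is complete or anticomplete to $W$. In polynomial time we can find a label $i$ and a partition of $W$ into two nonempty sets such that, among the pairs between the two sets,*

1. *every pair containing a terminal has value $i$, and*
2. *the firm pairs of value $1-i$ weigh at most twice as much as the loose pairs.*

*Proof.* Let $J=W\cap S$. By symmetry, assume that $|J|=1$ or $G[J]$ is disconnected. Partition $W\setminus J$ into the set $A$ of vertices anticomplete to $J$, the set $B$ of vertices complete to $J$, and the rest $Y$. The set $J$ witnesses that $A$ lies in one class of type $0$ and $B$ in one class of type $1$. So $A$ contains no firm edge and $B$ contains no firm non-edge. Let $A'$ consist of the vertices of $A$ with a firm edge to $Y$, and let $A''=A\setminus A'$. We need two facts.

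**(a)** *There is no firm non-edge between $B$ and $Y\cup A'$.*

Let $b\in B$ and $y\in Y$. The complement of $G[J]$ is connected, so there are non-adjacent $s,s'\in J$ with $y$ adjacent to $s$ and not to $s'$. In any model containing these four vertices, $by$ is an edge, as otherwise we get $y\text{-}s\text{-}b\text{-}s'$. If the model also contains a vertex $a\in A$ with a firm edge to $y$, then $ab$ is an edge, as otherwise we get $a\text{-}y\text{-}b\text{-}s'$.

**(b)** *There are no $a,a'\in A$ and $b,b'\in B$ with firm edges $ab,a'b'$ and firm non-edges $ab',a'b$.*

Take a model of these four vertices and some $s\in J$. If $aa'$ is an edge, we get $s\text{-}b\text{-}a\text{-}a'$. If $bb'$ is a non-edge, we get $a\text{-}b\text{-}s\text{-}b'$. Otherwise we get $a\text{-}b\text{-}b'\text{-}a'$.

**Case 1: Some $b\in B$ has no firm non-edge to $A''$.** By (a), $b$ has no firm non-edge in $W$. Split off $\{b\}$ with label $1$.

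**Case 2: Case 1 does not apply and $A''\ne\emptyset$.** For $a\in A''$, let $N_a$ be the set of vertices of $W$ joined to $a$ by a firm edge. Then $N_a\subseteq B$. Choose $a\in A''$ with $\omega(N_a)$ minimum. Let $\varphi$ be the weight of the vertices $b\in B$ for which $ab$ is loose. If $\omega(N_a)\le2\varphi$, split off $\{a\}$ with label $0$.

Suppose instead that $\omega(N_a)>2\varphi$. For each $b\in N_a$, choose $a_b\in A''$ such that $a_bb$ is a firm non-edge. By (b), $a$ has no firm non-edge to $N_{a_b}$. Hence
$$\omega(N_{a_b}\cap N_a)\ge\omega(N_{a_b})-\varphi>\omega(N_a)/2 .$$
Form a digraph on $N_a$ with an arc from $b$ to $b'$ whenever $b'\in N_{a_b}$. It has no loops, and its arcs have total weight more than $\omega(N_a)^2/2$. So it has arcs in both directions between some $b$ and $b'$. Then $a_{b'},a_b,b,b'$ contradict (b).

**Case 3: $B=A''=\emptyset$.** This is the only remaining case. If $|J|=1$, then $Y=A'=\emptyset$ and $|W|=1$. So $G[J]$ is disconnected. For $y\in Y$, let $J_y$ be the union of the components of $G[J]$ in which $y$ has a neighbor. If there are at least two such components, then $y$ is complete to $J_y$, because $G[J\cup\{y\}]$ has no induced $P_4$. In particular, $J_y\neq J$. Let $J_1$ be inclusion-wise maximal among the components and the sets $J_y$.

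Every $J_y$ is contained in $J_1$ or disjoint from it. Indeed, otherwise $J_1=J_{y'}$ for some $y'\in Y$, and there are $s_1\in J_y\setminus J_1$, $s_2\in J_y\cap J_1$ and $s_3\in J_1\setminus J_y$. A model of these five vertices contains $s_1\text{-}y\text{-}s_2\text{-}y'$ or $s_1\text{-}y\text{-}y'\text{-}s_3$.

Let $Y_1=\{y\in Y: J_y\subseteq J_1\}$, and let $A_1$ consist of the vertices of $A$ with a firm edge to $Y_1$. Split off $J_1\cup Y_1\cup A_1$ with label $0$. We claim that no firm edge crosses this partition. Such an edge could only join $Y_1\cup A_1$ to some $y'\in Y\setminus Y_1$. Let $y\in Y_1$, and let $s,s'\in J$ be neighbors of $y,y'$ respectively. In any model containing them, $yy'$ is a non-edge, as otherwise we get $s\text{-}y\text{-}y'\text{-}s'$. If some $a\in A$ had firm edges to both $y$ and $y'$, a model would contain $s\text{-}y\text{-}a\text{-}y'$. This proves the claim. ∎

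*Proof of Lemma 6.* Start with the set of all representatives, and apply Lemma 13 recursively until every set is a singleton or has no terminal. Property 1 preserves the hypothesis of that lemma. Then replace each representative by its group. This gives a partial cotree with nonempty bags. A terminal has the same adjacency to all vertices of a group, so property 1 also shows that every terminal is clean.

Let $xy$ be a defect that is not spoiled. Then $\rho(x)\rho(y)$ is a firm pair whose value differs from the label of the node separating it. By property 2, the number of such defects is at most twice the weight of the loose pairs of representatives. That weight is at most the number of spoiled pairs. So there are at most $3\cdot1054k\le3200k$ defects. ∎

## 4 Finding Sure Vertices

A vertex is *sure* if no optimal solution touches it. Throughout this section, $T$ is any partial cotree of $G$, $m$ is its number of defects, and $S$ is any set of clean vertices. We again call the members of $S$ terminals.

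**Lemma 14** (Sure Vertex Lemma). *In polynomial time we can compute a set $M\subseteq S$ with $|M|\le1920m$ such that every vertex of $S\setminus M$ is sure in $G$. These vertices are also sure in $G-v$, for every clean vertex $v\notin S$.*

Our set $M$ depends only on the labeled tree and on the positions of the terminals and defects in it. Emptying the bag of a clean non-terminal $v$ changes none of these and gives a partial cotree of $G-v$. So it suffices to prove the statement for $G$.

### 4.1 The Marking Procedure

For $X\subseteq V(G)$, let $\mu(X)$ be the number of incidences between defects and vertices of $X$. For a node $t$, put $\mu(t)=\mu(V_t)$ and $\sigma(t)=|S\cap V_t|$.

A node is *dense* if $\sigma(t)\le8\mu(t)$. It is *active* if it is internal and neither it nor any of its ancestors is dense. A *block* is an inactive node that is the root or has an active parent. Each vertex lies under exactly one block, and each block is dense or is a leaf holding one terminal. Dense blocks contain at most $16m$ terminals in total. If the root is inactive, Lemma 14 is trivial, so assume that it is active.

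We use heavy paths as in [20]. For each active node, choose a child with maximum $\sigma$ as its *heavy* child, and call the other child *light*. A *heavy path* is a maximal downward path of active nodes in which every step goes to the heavy child. For an active node $t$, let $w(t)$ be the number of terminals under its light child. For a set $R$ of active nodes, $w(R)$ is the sum of $w$ over $R$, and $w_i(R)$ is the sum over the nodes of $R$ with label $i$.

Let $xy$ be a defect with lca $\ell$. Let $P$ be the downward path formed by the active nodes strictly between $\ell$ and the leaf of $x$, and suppose that $P$ is nonempty. Let $s$ be the highest node of $P$ whose label differs from that of $\ell$ and whose light child has $x$ under it. If there is no such node, let $s$ be the lowest node of $P$. The *turning node* of $xy$ towards $x$ is the highest node of $P$ on the heavy path of $s$.

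Each defect places unit *charges* as follows.

- **(C1)** For each of its two ends, one charge on the parent of the block containing that end.
- **(C2)** One charge on its lca, if the lca is active.
- **(C3)** For each of its at most two turning nodes, one charge on that node and one on its parent.

Let $\kappa(R)$ be the total charge on a set $R$ of nodes. The charge on the whole tree is at most $7m$.

We mark active nodes in three rounds. Each condition below is applied for both $i=0$ and $i=1$. An *interval* is a subpath of a heavy path.

1. $\mathcal M_1$ consists of the nodes $t$ of label $i$ for which some connected set $R$ of active nodes, with highest node $t$, satisfies $w_i(R)\le8\kappa(R)$.
2. $\mathcal M_2$ consists of $\mathcal M_1$ and the nodes of label $i$ that lie in an interval $I$ with $w_i(I\setminus\mathcal M_1)\le8\kappa(I)$.
3. $\mathcal M_3$ consists of $\mathcal M_2$ and the nodes of label $i$ that lie in an interval $I$ with $w_i(I\setminus\mathcal M_2)\le8\kappa(I)+w(I\cap\mathcal M_2)$.

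Let $M$ consist of the terminals under dense blocks and the terminals under light children of nodes in $\mathcal M_3$. Its size is bounded by the covering argument familiar from the Hardy–Littlewood maximal inequality.

**Lemma 15.** *The set $M$ can be computed in polynomial time, and $|M|\le1920m$.*

*Proof.* The minimum of $w_i(R)-8\kappa(R)$ over connected sets with highest node $t$ can be computed bottom-up. It is the contribution of $t$ plus those minima of its active children that are negative. The other two rounds examine polynomially many intervals.

Fix $i$. Repeatedly choose a highest node of label $i$ in $\mathcal M_1$ that is not yet covered, and cover it by a set $R$ witnessing its membership. These sets are disjoint. Indeed, an earlier set that meets the subtree of a later chosen node would, being connected, contain that node. Hence $w_i(\mathcal M_1)\le 8\cdot7m$, and $w(\mathcal M_1)\le112m$.

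For round 2 or 3 and a fixed $i$, take an inclusion-wise minimal subfamily of the qualifying intervals with the same union. It covers each node at most twice. Summing over both labels, we get
$$w(\mathcal M_2)\le112m+4\cdot56m=336m,\qquad w(\mathcal M_3)\le336m+4(56m+336m)=1904m .$$
The dense blocks add at most $16m$ terminals. ∎

### 4.2 Exchanging and Swapping

Fix an optimal solution $H$. A defect is *saved* if $H$ does not edit it. A node $t$ is *live* if $V_t$ contains an untouched terminal, and *dead* otherwise. A *fork* is a node with two live children, and an *$i$-fork* is a fork with label $i$. For an untouched terminal $u$ we have $H(u,z)=G(u,z)=T(u,z)$ for all $z\ne u$.

**Lemma 16** (Exchange Lemma). *Let $t$ be live or the root. Let $t_1,\dots,t_r$, where $r\ge0$, be descendants of $t$ with disjoint subtrees. Let $N$ be the number of saved defects that have an end in $V_t$ and are not contained in a single $V_{t_j}$. Then $H$ touches at most $2N$ terminals of $V_t\setminus\bigcup_jV_{t_j}$.*

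*Proof.* Call a separated pair *reset* if it has an end in $V_t$ and is not contained in a single $V_{t_j}$. Let $H'$ agree with $T$ on the reset pairs and with $H$ elsewhere.

The graph $H'[V_t]$ is built from induced subgraphs of $H$ by unions and joins, so it is a cograph. The set $V_t$ is a module of $H'$. If $t$ is not the root, take an untouched terminal $u\in V_t$. Then $H'$ and $H$ agree on $(V(G)\setminus V_t)\cup\{u\}$. So $H'$ is a cograph in either case.

The only pairs edited by $H'$ and not by $H$ are the $N$ saved defects. Each touched terminal of $V_t\setminus\bigcup_jV_{t_j}$ lies in a reset pair that $H$ edits. This pair is not a defect, so $H'$ does not edit it. By optimality there are at most $N$ such pairs, and each contains at most two terminals. ∎

**Observation 17.** *The root is live, and the heavy child of every live active node is live.*

*Proof.* Let $t$ be the root or a live active node. By Lemma 16 with $r=0$, at most $2\mu(t)<\sigma(t)/4$ terminals under $t$ are touched. The heavy child has at least $\sigma(t)/2$ terminals. ∎

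The next lemma is our version of arc swapping. In contrast to Lemma 16, its bound does not count the defects that go from below the path to above it.

**Lemma 18** (Swapping Lemma). *Let $J$ be a downward path with highest node $h$. Suppose that $h$ has a parent $q$, that the lowest node of $J$ has a child $f$, and that both $q$ and $f$ are $i$-forks. Let $W=V_h\setminus V_f$. Let $A$ consist of the vertices of $W$ whose lowest ancestor in $J$ has label $i$. Then $H$ touches at most $4\mu(W)$ terminals of $A$.*

*Proof.* By symmetry let $i=0$. Put $B=W\setminus A$. Take untouched terminals $u_0,u_1$ under the two children of $f$, and $u_2$ under the child of $q$ other than $h$. Let $C=\{z\notin V_q: T(u_0,z)=1\}$. The three terminals are pairwise non-adjacent in $H$, and
$$N_H(u_0)\cap N_H(u_1)=B\cup C,\qquad N_H(u_0)\cap N_H(u_2)=C. \tag{1}$$

*The structure of $H$ around $B$.* Consider a cotree of $H$. The common neighborhood of two non-adjacent vertices is the outside neighborhood of the module under their lca. These outside neighborhoods can only shrink as we move up. Let $f^*$ be the lca of $u_0,u_1$ in this cotree, and let $p$ be the higher of $f^*$ and the lca of $u_0,u_2$. By (1), the module $X$ under $p$ has outside neighborhood $C$.

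As we move up from $f^*$ to $p$, each step adds a module by a union or by a join. By (1), the modules added by joins make up exactly $B$. So $X\setminus B$ is partitioned into pairwise anticomplete modules of $H$: the module under $f^*$ and those added by unions. Remove the vertices of $A$ from these modules, and call the nonempty remainders $Q_1,\dots,Q_r$.

*Only the number of neighbors matters.* Fix $j$. All vertices of $Q_j$ have the same number $\beta$ of $H$-neighbors in $B$. For each $z\in Q_j$, the value $T(z,b)$ is the same for all $b\in B$, because $z\notin W$. Say that it is $1$ for $n_1$ vertices of $Q_j$ and $0$ for $n_0$ vertices. Between $Q_j$ and $B$, the number of pairs on which $H$ disagrees with $T$ is
$$n_1(|B|-\beta)+n_0\beta\ \ge\ \min(n_0,n_1)\,|B| .$$
So we can make $Q_j$ either complete or anticomplete to $B$ without increasing this number. Call $Q_j$ *low* in the first case and *high* in the second.

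*The new solution.* Define a cograph on $X\cup A$ as follows. Start with the disjoint union of the graphs $H[Q_j]$ for the low sets. Put it in the place of $V_f$ in the subtree of $T$ rooted at $h$. Perform the unions and joins of this subtree, using $H$ inside each bag of $W$. Finally, add the graphs $H[Q_j]$ for the high sets by disjoint unions.

The set $X\setminus A$ contains $u_0$ and is a module of $H-A$ with outside neighborhood $C$. Replace it by the cograph just defined. The result is a cograph $H'$ on $V(G)$.

*Comparing costs.* The graphs $H$ and $H'$ differ only on separated pairs with an end in $W$. These pairs are of three kinds.

- On the pairs inside $W$ and the pairs with an end in $A$, the graph $H'$ agrees with $T$. Here we use that the neighborhood outside $W$ of a vertex of $A$ is $C$, according to both $H'$ and $T$.
- On the pairs between $B$ and $V(G)\setminus(X\cup A)$, the graph $H'$ agrees with $H$.
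- Between $B$ and each $Q_j$, the graph $H'$ has no more disagreements with $T$ than $H$ has.

Suppose that $H$ touches $\tau$ terminals of $A$. Then $H$ disagrees with $T$ on at least $\tau/2$ pairs of the first kind. So over all three kinds, $H'$ has at least $\tau/2$ fewer disagreements with $T$ than $H$ has. Moreover, $T$ and $G$ differ on at most $\mu(W)$ of these pairs. Hence
$$\mathrm{cost}(H')\le\mathrm{cost}(H)-\tau/2+2\mu(W).$$
Since $H$ is optimal, $\tau\le4\mu(W)$. ∎

### 4.3 Locating the Saved Defects

**Lemma 19.** *Let $xy$ be a saved defect with lca $\ell$. Let $p$ and $q$ be nodes strictly between $\ell$ and the leaf of $x$, with $p$ below $q$. Suppose that for both nodes, the child not containing $x$ is live. If $p$ and $q$ have different labels, then $q$ has the label of $\ell$.*

*Proof.* By symmetry let $\ell$ have label $0$, so that $xy$ is an edge of $H$. Suppose that $q$ has label $1$ and $p$ has label $0$. Take untouched terminals $u_p,u_q$ under the two live children in the statement. Then $H$ contains $y\text{-}x\text{-}u_q\text{-}u_p$, a contradiction. ∎

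**Lemma 20** (Turning Lemma). *Let $xy$ be a saved defect with lca $\ell$, and let $f$ be an active $i$-fork with $x\in V_f$. Let $q$ be a $(1-i)$-fork strictly above $f$ and at or below $\ell$, with no $i$-fork strictly between $f$ and $q$. Then no $i$-fork lies strictly between $f$ and $\ell$. Moreover, the turning node of $xy$ towards $x$ lies on the heavy path of $f$, at or above $f$.*

*Proof.* The node $\ell$ has label $1-i$. This is clear if $q=\ell$, and otherwise it follows from Lemma 19 applied to $f$ and $q$. By the same lemma, no $i$-fork lies strictly between $q$ and $\ell$. This proves the first statement.

Let $P$ and $s$ be as in the definition of the turning node. We have $f\in P$, so it suffices to show that $s$ lies on the heavy path of $f$.

Suppose that $s$ is strictly above $f$. Then $s$ has label $i$, and its light child is at or above $f$ and hence live. By Observation 17, $s$ is an $i$-fork, contrary to the first statement. So $s$ is at or below $f$.

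Let $z$ be the lowest node of $P$ on the heavy path of $f$. If $z$ is the lowest node of $P$, we are done. Otherwise $x$ lies under the light child of $z$. The heavy child of $z$ is live, by Observation 17 applied along the heavy path from $f$. Now $z$ has label $i$, either because $z=f$ or by Lemma 19 applied to $z$ and $f$. So $s$ is at or above $z$. ∎

An *$i$-stretch* is a maximal interval of live nodes that contains no $i$-fork. For a node $t$ of an $i$-stretch, the *region* $R_i(t)$ consists of the nodes reachable from $t$ by a downward path of live active nodes that contains no $i$-fork. An *exit* of the region is an active $i$-fork whose parent lies in the region.

**Lemma 21** (Region Lemma). *Let $t$ lie in an $i$-stretch $I$, and let $R=R_i(t)$. Suppose that $t$ is the root, or that for every exit $f$ the path from the parent of $f$ to the parent of $t$, including its ends, contains a $(1-i)$-fork. Then $w_i(R)\le4\kappa(R\cup I)$.*

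*Proof.* Call a node outside $R$ with its parent in $R$ a *boundary node*. Every boundary node is an exit, a block, or a dead active node. Let $\tau$ be the number of terminals under dead boundary nodes. All these terminals are touched. A node of $R$ with label $i$ is not a fork, so its light child is dead by Observation 17. Hence $w_i(R)\le\tau$.

Apply Lemma 16 to $t$ and the exits. It gives $\tau\le2N$. Since active nodes are not dense, at most $\tau/8$ of the $N$ saved defects have an end under a dead active boundary node. We show that each of the others places a charge in $R\cup I$.

If it has an end under a boundary block, this follows from (C1). If its ends lie under two different exits, it follows from (C2). Otherwise it is a pair $xy$ with $x$ under an exit $f$ and $y\notin V_t$. Then $t$ is not the root, and Lemma 20 applies. Let $g$ be the turning node of $xy$ towards $x$.

- If $g=f$, then the parent of $g$ lies in $R$.
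- If $g$ is strictly above $f$ and at or below $t$, then $g\in R$.
- If $g$ is strictly above $t$, then $t$ and $g$ both lie on the heavy path of $f$. The interval from $g$ to $t$ is live and contains no $i$-fork, so $g\in I$.

In each case (C3) provides the charge. Thus $\tau\le\tau/4+2\kappa(R\cup I)$, which implies the lemma. ∎

### 4.4 Every Touched Terminal is Marked

A live active node is *hit* if its light child is dead. By Observation 17, these are exactly the live active nodes that are not forks.

**Lemma 22.** *Every hit node belongs to $\mathcal M_3$.*

*Proof.* Call a hit node *matched* if its heavy path has a fork below it and the nearest such fork has the same label as the node. Let $t$ be a hit node with label $i$, and let $I$ be its $i$-stretch. Every node of $I$ with label $i$ is hit.

**Case 1: $t$ is not matched.** We prove the stronger statement that $t\in\mathcal M_2$. Assume that $t\notin\mathcal M_1$, and let $t^*$ be the highest node of label $i$ in $I\setminus\mathcal M_1$. No $i$-fork lies between $t^*$ and $t$, so $t^*$ is not matched either.

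Let $R=R_i(t^*)$. A path from $t^*$ down to an exit consists of live active nodes, so it follows the heavy path until it first meets a fork. That fork has label $1-i$, and so Lemma 21 applies. Since $t^*\notin\mathcal M_1$, we also have $8\kappa(R)<w_i(R)$. Therefore
$$w_i(R)\le4\kappa(R)+4\kappa(I)<\tfrac12w_i(R)+4\kappa(I).$$
The region contains all nodes of $I$ from $t^*$ downwards. Hence $w_i(I\setminus\mathcal M_1)\le w_i(R)\le8\kappa(I)$, and $t\in\mathcal M_2$.

**Case 2: $t$ is matched.** Let $J\subseteq I$ be the maximal interval that contains $t$ and has no fork. Let $h$ be its highest node, and let $f$ be the $i$-fork directly below it. All nodes of $J$ are hit. If $h$ has a parent, that parent is a fork. This follows from the maximality of $J$ when $h$ is a heavy child, and from Observation 17 when $h$ is a light child.

The nodes of $J$ with label $1-i$ are not matched. The nodes of $I\setminus J$ with label $i$ lie above a $(1-i)$-fork of $I$, so they are not matched either. By Case 1, all these nodes lie in $\mathcal M_2$. Hence
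$$w_i(I\setminus\mathcal M_2)\le w_i(J),\qquad w_{1-i}(J)\le w(I\cap\mathcal M_2). \tag{2}$$

Suppose first that $h$ is the root or that its parent is a $(1-i)$-fork. We have $R_i(h)=J$, and Lemma 21 gives $w_i(J)\le4\kappa(I)$.

Otherwise the parent of $h$ is an $i$-fork. All terminals of $W=V_h\setminus V_f$ are touched, so Lemma 18 gives $w_i(J)\le4\mu(W)$. The light child of each node of $J$ is a block or is active. Using (C1) for the blocks, and the fact that active nodes are not dense, we get $\mu(W)\le\kappa(J)+w(J)/8$. Rearranging gives $w_i(J)\le8\kappa(J)+w_{1-i}(J)$.

In both situations, (2) yields $w_i(I\setminus\mathcal M_2)\le8\kappa(I)+w(I\cap\mathcal M_2)$. So $t\in\mathcal M_3$. ∎

*Proof of Lemma 14.* Let $v$ be a touched terminal that is not under a dense block. Its block is its own leaf, which is dead. The root is live, so $v$ has a lowest live ancestor $t$, and $t$ is active. The child of $t$ containing $v$ is dead and hence light. So $t$ is hit, and $v\in M$ by Lemma 22. The set $M$ does not depend on $H$, so every vertex of $S\setminus M$ is sure. Lemma 15 gives the size and the running time. ∎

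*Proof of Theorem 2.* Apply Lemma 6, and then Lemma 14 with $S$ the set of all clean vertices. Return $M$ together with the at most $6k$ vertices that are not clean. ∎

## 5 Irrelevant Vertex for Cograph Editing

Let $T$ be the partial cotree from Lemma 6. We identify each clean vertex with its leaf.

**Definition 23** (gadget). A *twin gadget* consists of two clean vertices that are twins in $G$, one of which is chosen as its *center*. A *chain gadget* consists of five clean vertices $v_1,\dots,v_5$ whose parents, in this order, form an upward path with alternating labels. Its center is $v_3$.

**Lemma 24.** *If $G$ has at least two vertices, then in polynomial time we can find $g$ pairwise disjoint gadgets such that $|V(G)|\le10g+54k$.*

*Proof.* If $T$ is a single leaf, no vertex is clean and $|V(G)|\le6k$. Otherwise let $n_0$ be the number of clean leaves and $d\le6k$ the number of other leaves. Let $c$ be the number of nodes with two clean leaves as children. Each such node gives a twin gadget.

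Delete the clean leaves from $T$. The remaining tree has $c+d$ leaves and $n_0-2c$ nodes with exactly one child. The latter form at most $2(c+d)$ maximal paths. Cut as many disjoint five-node segments as possible from these paths, say $b$ in total. At most four nodes of each path remain, so $n_0\le5b+10c+8d$.

Each node of a segment has a clean child in $T$. If two consecutive nodes have the same label, their clean children are twins. Otherwise the five clean children form a chain gadget. So we obtain $g=b+c$ disjoint gadgets, and $|V(G)|\le n_0+6k\le10g+54k$. ∎

Fix these gadgets. Let $S$ be the set of clean vertices that are not centers of gadgets, and compute $M$ by Lemma 14.

**Reduction Rule 3** (Irrelevant Vertex Rule). *If one of the gadgets is disjoint from $M$, delete its center $v$ and return $(G-v,k)$.*

The rule can be applied in polynomial time. We now show that it preserves the optimum.

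**Lemma 25.** *Reduction Rule 3 is sound.*

*Proof.* Cographs are closed under induced subgraphs, so $\mathrm{opt}(G-v)\le\mathrm{opt}(G)$.

For the converse, let $H$ be an optimal solution for $G-v$. Obtain $H^+$ by adding $v$ with its neighborhood in $G$. This adds no edits. By Lemma 14, $H$ does not touch the other vertices of the gadget. So every vertex of the gadget has the same neighborhood in $H^+$ as in $G$. It remains to show that $H^+$ is a cograph. For a twin gadget this is immediate, since $v$ has a twin in $H^+$.

For a chain gadget, assume by symmetry that the parents of $v_1,\dots,v_5$ have labels $0,1,0,1,0$. The five vertices are clean, so their neighborhoods can be read from $T$:
$$N(v_1)=N(v_3)\cup\{v_2\},\qquad N(v_3)=N(v_5)\cup\{v_4\},\qquad N(v_2)\cup N(v_3)\subseteq N[v_4].$$
Thus $v_3$ is a twin of $v_1$ in $H^+-v_2$, and a twin of $v_5$ in $H^+-v_4$. Since $H^+-v_3$ is a cograph, so are these two graphs.

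Any induced $P_4$ of $H^+$ therefore contains $v_2$, $v_3$ and $v_4$. These three vertices induce a path with middle vertex $v_4$. So the fourth vertex is adjacent to $v_2$ or $v_3$ but not to $v_4$, which contradicts the inclusion above. ∎

## 6 Wrapping Up: The Size of the Kernel

*Proof of Theorem 1.* Compute a partial cotree by Lemma 6, stopping if Reduction Rule 1 or 2 rejects the instance. Then compute the gadgets and the set $M$. If Reduction Rule 3 applies, delete the vertex and start again. Each round takes polynomial time, and there are at most $|V(G)|$ rounds.

When no rule applies, each of the $g$ disjoint gadgets meets $M$. So $g\le|M|\le1920\cdot3200k$. By Lemma 24, the remaining graph has at most $10g+54k<6.2\cdot10^7\,k$ vertices. ∎

*Proof of Proposition 3.* For $|X|\ge2$, the value $\mathrm{opt}(G[X])$ is the minimum, over all partitions of $X$ into nonempty sets $X_1,X_2$, of
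$$\mathrm{opt}(G[X_1])+\mathrm{opt}(G[X_2])+\min\{e,\ |X_1||X_2|-e\},$$
where $e$ is the number of edges between $X_1$ and $X_2$. This gives the known $3^n n^{O(1)}$ time algorithm [22]. Running it on a kernel with $o(k)$ vertices would solve Cograph Editing in time $2^{o(k)}+n^{O(1)}$. By [1, 11], this contradicts ETH. ∎

## 7 Conclusion

We have shown that Cograph Editing has a kernel with $O(k)$ vertices, which is optimal up to a constant factor under ETH. The kernel rests on a partial cotree with $O(k)$ defects and on a swapping argument that confines all optimal solutions to $O(k)$ vertices.

Both parts of the proof use edge additions as well as deletions, so they do not cover Cograph Deletion or Cograph Completion. We leave linear kernels for these problems open, as well as for editing to trivially perfect graphs. It would also be interesting to resolve the bags in Lemma 6 at a total cost of $O(k)$, since this would give a constant-factor approximation for Cograph Editing.
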